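\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cat}[1]{\langle #1\rangle}

\begin{document}

\title{The boundary of chaos for expanding interval maps with any number of branches and holes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider an expanding cover of the interval with any number of branches, of any orientations, and with $m$ holes in arbitrary positions. We characterise the boundary of the set of parameters whose survivor set has positive topological entropy, or equivalently positive Hausdorff dimension. Outside a closed set of box dimension at most $2m-2$ this boundary is made of flat faces. The transition across a face is either heteroclinic or a cascade whose periods satisfy $p_{n+1}=2p_n\pm\delta$ with alternating signs. The cascades with $\delta>0$ are anharmonic. The case $\delta=0$ is period-doubling, which becomes a third codimension one transition for plateau maps once there are three branches and both orientations occur. We also find the sharp rate at which the entropy grows across every face.
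\end{abstract}

\section{Introduction}\label{sect:intro}

A family of maps can pass from zero to positive topological entropy in many ways, but few of these survive a perturbation of the family. For continuous maps of the interval the familiar one is period-doubling, and the boundary of chaos is well understood for stunted sawtooth maps \cite{HT} and for large classes of smooth maps \cite{ClT}. Circle maps add a heteroclinic transition \cite{MT}, and maps with one discontinuity add the anharmonic cascade \cite{G93}. Each new discontinuity brings two new parameters and many new renormalisations, so one might expect the list to keep growing.

The most complete results concern two branches and one hole, placed over the discontinuity. The case of two increasing branches is treated in \cite{GS,KSZ}, and survivor sets for two decreasing branches are studied in \cite{DSS}. Glendinning and Hege \cite{GH} deal with all four choices of orientation. They cover the boundary of chaos by explicit renormalisation boxes and deduce that its line segments are either heteroclinic or anharmonic. Their boxes are specific to two branches, and their theorem does not say how much of the boundary the segments occupy.

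Here the number of branches, their orientations, and the number and positions of the holes are all arbitrary. We show that a parameter with zero entropy is on the boundary exactly when its survivor set contains a heteroclinic cycle or an infinite minimal set. Apart from a set of codimension at least two, in the sense of box dimension, the boundary consists of flat faces, and the list of transitions across these faces stops at three: heteroclinic, anharmonic and period-doubling. The last has codimension two in the families of \cite{GH}. For plateau maps with three or more branches it has codimension one if and only if both orientations are present.

The type of a face also determines how chaos sets in. At distance $\varepsilon$ beyond a heteroclinic face the entropy is asymptotic to $k\chi\log|\log\varepsilon|/|\log\varepsilon|$, where $k$ is a positive integer and $\chi$ is a Lyapunov exponent. Beyond a cascade it is $\chi/|\log\varepsilon|$ times a factor which oscillates between two explicit constants, approximately $1.444$ and $2.484$, the same for every cascade of every map. These two orders of magnitude were found in particular one-parameter families by Carminati and Tiozzo \cite{CaT}, for a hole at the fixed point of $x\mapsto dx \pmod 1$, and by Tiozzo \cite{T}, at the Feigenbaum point. Ermann \cite{E} reports comparable values for the doubling map with a symmetric hole.

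Three earlier ideas are used. The first is Hofbauer's Markov diagram \cite{H}, see also \cite{B}. The second is that an endpoint which falls into a hole can be moved without changing the survivor set, as in \cite{FGP}. The third is the substitution scheme of Kaneko and Steiner \cite{KS}, who find the smallest accumulation point of the shift-maximal sequences of an ordered full shift; in our terms this is the problem of one hole at the end of the interval. Much of the work below consists in showing that, off a very small set, the general problem reduces to that one.

Section~\ref{sect:basic} fixes notation and section~\ref{sect:routes} describes the transitions. Section~\ref{sect:zero} bounds the union of all survivor sets with zero entropy, from which flatness is deduced in section~\ref{sect:flat}. Arbitrary points of the boundary are characterised in section~\ref{sect:dyn}. The faces are classified in section~\ref{sect:ren}, the growth of the entropy is computed in section~\ref{sect:growth}, and section~\ref{sect:plateau} decides which transitions occur for plateau maps. The main result, Theorem~\ref{thm:main}, is assembled in section~\ref{sect:main}, and section~\ref{sect:disc} comments on what is left open.

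\section{Basic definitions}\label{sect:basic}

\begin{definition}
Let $d\ge2$ and let $I_0,\dots,I_{d-1}$ be closed subintervals of $[0,1]$ with disjoint interiors, numbered from left to right, with $0\in I_0$ and $1\in I_{d-1}$. An \emph{expanding $d$-cover} $f$ consists of $C^1$ bijections $f_j:I_j\to[0,1]$ with $1<\lambda\le|f_j'|\le\nu$.
\end{definition}

Let $\Sigma=\{0,\dots,d-1\}^{\mathbb N_0}$, with shift $\sigma$. The sequences $\sigma^ns$, $n\ge0$, are the \emph{tails} of $s$, and $s|n$ is its prefix of length $n$. A sequence is \emph{recurrent} if each prefix occurs in it infinitely often. A \emph{subshift} is a closed set $X$ with $\sigma X\subseteq X$. For words $u,v,w$ we write $[w]$ for the cylinder of sequences beginning with $w$, and $\cat{u,v}$ for the set of infinite concatenations of $u$ and $v$.

For $w=w_0\dots w_{n-1}$ the interval $I_w=f_{w_0}^{-1}\cdots f_{w_{n-1}}^{-1}[0,1]$ has length between $\nu^{-n}$ and $\lambda^{-n}$. Let $\pi s$ be the point common to all $I_{s|n}$, and call $s$ a \emph{code} of $\pi s$. The points $0$ and $1$ each have one code, which is eventually periodic and uses only the letters $0$ and $d-1$. No point has more than two codes, and if it has two then both end with a code of $0$ or $1$.

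A word is \emph{positive} if it contains an even number of letters whose branches are decreasing, and \emph{negative} otherwise. If $s\in[wi]$ and $s'\in[wj]$ with $i<j$, put $s\prec s'$ when $w$ is positive and $s\succ s'$ when $w$ is negative. The words `above', `below' and `interval' in $\Sigma$ refer to this order. Cylinders are intervals, and $\pi$ is continuous and non-decreasing.

Fix $m\ge1$ and put $N=2m$. The parameter space and the holes are
\[
\cP=\{t\in\mathbb R^N \mid 0<t_1<\dots<t_N<1\},\qquad H_t=\bigcup_{j=1}^m(t_{2j-1},t_{2j}).
\]
With $e=(1,-1,\dots,1,-1)$, passing from $t$ to $t+\eta e$ shortens each hole by $\eta$ at both ends.

\begin{definition}
Let $O_t=\pi^{-1}H_t$, and let $X_t$ be the subshift of sequences with no tail in $O_t$. The \emph{survivor set} is $S_t=\pi X_t$, and $h(t)$ is the topological entropy of $X_t$. The \emph{boundary of chaos} $\cB$ is the boundary in $\cP$ of $\{t\mid h(t)>0\}$.
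\end{definition}

The bounds on $|I_w|$ give $h(t)/\log\nu\le\dim_HS_t\le h(t)/\log\lambda$ in the usual way (see \cite[Proposition III.1]{F} and \cite[section 2]{GH}), so $\cB$ is also the boundary of positive Hausdorff dimension.

The \emph{kneading sequences} of $t$ are $\kappa_i=\max\{s\mid\pi s\le t_i\}$ for odd $i$ and $\kappa_i=\min\{s\mid\pi s\ge t_i\}$ for even $i$. The set $O_t$ is the union of the open intervals $(\kappa_{2j-1},\kappa_{2j})$, so
\begin{equation}\label{eq:cut}
\text{an interval which meets both $O_t$ and $\Sigma\setminus O_t$ contains some $\kappa_i$.}
\end{equation}

We use three standard facts. For the first two see \cite{LM}; the third follows from the variational principle.
\begin{itemize}
\item[(F1)] The paths in a finite directed graph have zero entropy if and only if each strongly connected component which contains an edge is a single cycle. Every infinite path then ends in one of these cycles.
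\item[(F2)] The entropy of a finite strongly connected graph is the root $x$ of $\sum_r e^{-x|r|}=1$, where $r$ runs over the first return loops at a vertex.
\item[(F3)] If $X'\subseteq X$ are subshifts and all but countably many sequences of $X$ have a tail in $X'$, then $X$ and $X'$ have the same entropy.
\end{itemize}

\section{Heteroclinic cycles and cascades}\label{sect:routes}

A \emph{connection} in $X_t$ from a periodic orbit $P$ to a periodic orbit $P'$ is a non-periodic two-sided sequence, with all its tails in $X_t$, which follows $P$ in the far past and $P'$ in the far future. A \emph{heteroclinic cycle} is a closed chain of connections. It may consist of a single, homoclinic, connection.

To describe cascades, call non-empty words $(u,v)$ an \emph{ordered pair} if there are a word $w$ and letters $i\ne j$ such that $u\cat{u,v}\subseteq[wi]$, $v\cat{u,v}\subseteq[wj]$ and $[wi]$ is below $[wj]$. Write $c(u,v)=|w|$. Each $s\in\cat{u,v}$ then splits uniquely into blocks $u$ and $v$, and the tails starting at block boundaries are its \emph{block tails}. If two elements begin with the blocks $yu$ and $yv$, where $y$ is a string of blocks, then their common prefix has length exactly $|y|+c(u,v)$, and the first is the lower if and only if $y$ is positive. In particular, for $0\le j<j'$,
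\begin{equation}\label{eq:order}
vu^jv\cat{u,v}\ \text{ is below }\ vu^{j'}v\cat{u,v}\ \text{ if $vu^j$ is negative, and above it otherwise.}
\end{equation}
The pair is \emph{marked} if $s\in\cat{u,v}$ and $\sigma^ns\in\cat{u,v}$ imply that $n$ is a block boundary of $s$. If $(u,v)$ is a marked ordered pair, $j<j'$ and $vu^j$ is negative, then $(vu^j,vu^{j'})$ is again a marked ordered pair, since the new boundaries are the old ones at which a block $v$ starts. Moreover
\begin{equation}\label{eq:c}
c(vu^j,vu^{j'})=|vu^j|+c(u,v).
\end{equation}

\begin{definition}
A \emph{cascade} is a sequence of words $u_n$ such that $(u_0,u_1)$ is a marked ordered pair of negative words and $u_{n+2}=u_{n+1}u_nu_n$. Its \emph{limit} is $\theta=\lim u_n$, its \emph{periods} are $p_n=|u_n|$, and its \emph{defect} is $\delta=|p_1-2p_0|$. It is a \emph{period-doubling} cascade if $\delta=0$ and an \emph{anharmonic} cascade if $\delta>0$.
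\end{definition}

Every $(u_n,u_{n+1})$ is a marked ordered pair of negative words, and $p_{n+2}=p_{n+1}+2p_n$ gives
\begin{equation}\label{eq:periods}
p_{n+1}=2p_n+(-1)^n(p_1-2p_0).
\end{equation}
The names agree with the usual ones. The prefixes of length $2^n$ of the period-doubling sequence $10111010\dots$, which is fixed by $1\mapsto10$, $0\mapsto11$, obey the same recurrence as the $u_n$ (compare \cite[section 4]{KS}). Hence $\theta$ is the image of that sequence under
\begin{equation}\label{eq:pd}
1\mapsto u_1,\qquad 0\mapsto u_0u_0 ,
\end{equation}
and $\delta=0$ says that these two words have the same length. For two decreasing branches, $(u_0,u_1)=(0,001)$ gives the anharmonic cascade of \cite{G93,GH} with periods $1,3,5,11,\dots$.

\begin{lemma}\label{lem:model}
The limit $\theta$ of a cascade generates an infinite minimal subshift, and the Birkhoff averages of any continuous function converge along it. Let $Y$ be the set of sequences in $\cat{u_0,u_1}$ with no block tail above $\theta$. Then $Y$ contains $\theta$ and each $u_n^\infty$, the latter has least period $p_n$, and no other periodic orbit meets $Y$. The tails of elements of $Y$ form a subshift with zero entropy.
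\end{lemma}

\begin{proof}
The sequence $\theta$ is the image under $0\mapsto u_0$, $1\mapsto u_1$ of the fixed point of $0\mapsto1$, $1\mapsto100$. This substitution is primitive, so its subshift is minimal and uniquely ergodic \cite{Q}. Thus $\theta$ is uniformly recurrent. The averages converge by unique ergodicity, applied to the sum of the function over the first block and to the length of that block. By marking, the period of a periodic element of $\cat{u_n,u_{n+1}}$ is a block boundary. So $u_n^\infty$ has least period $p_n$, and no periodic orbit meets all these sets. In particular $\theta$ is not periodic.

Define $Y_n$ like $Y$, using the pair $(u,v)=(u_n,u_{n+1})$. Since $\theta$ begins with $vuuv$, a block tail beginning with $u$ is below $\theta$, while one beginning with $vuv$ or $vuuu$ is above it. The first remark gives $u_n^\infty\in Y_n$ and $Y_{n+1}\subseteq Y_n$, and so $\theta=\lim u_n^\infty\in Y$. The second shows that every element of $Y_n$ other than $u_n^\infty$ has a tail in $Y_{n+1}$. This identifies the periodic orbits, and by (F3) it bounds the entropy by $(\log2)/p_n$ for every $n\ge1$.
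\end{proof}

\section{Survivor sets with zero entropy}\label{sect:zero}

A \emph{horseshoe} is a set $\cat{y,y'}$, where $y$ and $y'$ are distinct words of equal length. If $uv\ne vu$ then $\cat{u,v}$ contains one. It is known that positive entropy produces horseshoes in this setting \cite{H} and that $h$ is continuous \cite{R}. We need a bound which is uniform in $t$, and obtain it from a simple version of the Markov diagram.

Call a word $w$ \emph{forbidden} if $[w]\subseteq O_t$, and \emph{admissible} if it has no forbidden factor. Since $O_t$ is open, $X_t$ consists of the sequences whose prefixes are all admissible.

\begin{lemma}\label{lem:count}
There are numbers $\eta_n\to0$, depending only on $d$ and $N$, such that if $X_t$ contains no horseshoe then there are at most $e^{n\eta_n}$ admissible words of length $n$.
\end{lemma}

\begin{proof}
The \emph{state} $q(w)$ of a word is its longest suffix, possibly empty, which is a prefix of some $\kappa_i$. For a letter $j$ we have $q(wj)=q(q(w)j)$. If $w'j$ is forbidden and $w'$ is not, then $w'$ is a prefix of some $\kappa_i$ by (\ref{eq:cut}). So when $w$ is admissible, $wj$ is admissible if and only if $q(w)j$ is. Admissible words are therefore the labels of the paths from the empty word in a graph whose vertices are their states. Two loops of equal length at one vertex would give a horseshoe, so a loop is determined by its base point and its length.

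Let $k=\lceil\sqrt n\rceil$, and cut an admissible word $w$ of length $n$ into pieces from the right as follows. Suppose that $w|j$ remains and has state $q$. If $|q|\ge k$, remove the suffix $q$. This piece is determined by its length and an index $i$. If $|q|<k$, let $j'$ be least with $q(w|j')=q$, and remove the loop between positions $j'$ and $j$ together with the letter before it, if there is one. This piece is determined by its length, by $q$ and by that letter, and the state $q$ cannot be met again.

There are at most $Nk$ states of length less than $k$, and hence at most $n/k+Nk$ pieces. Each has at most $n(N+Nk(d+1))$ descriptions. The number of words is thus at most $\exp(O(\sqrt n\log n))$.
\end{proof}

\begin{corollary}\label{cor:open}
If $h(t)>0$ then $X_t$ contains a horseshoe, and $h>0$ near $t$. In particular $h=0$ on $\cB$.
\end{corollary}

\begin{proof}
Lemma~\ref{lem:count} provides a horseshoe $\cat{y,y'}$. Regard it as a full shift on the letters $y,y'$, and let $W_n$ be its subshift generated by the blocks $y'y^{2n}$ and $y'y^{2n+1}$. The $W_n$ are pairwise disjoint and have positive entropy. One of them omits the finitely many sequences $\sigma^js$ with $0\le j<|y|$ and $s$ a code of an endpoint. Then $\bigcup_{j<|y|}\sigma^jW_n$ is a subshift of $X_t$ containing no code of an endpoint. Its projection is compact and disjoint from the closure of $H_t$, so it survives for all nearby parameters.
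\end{proof}

\begin{corollary}\label{cor:Z}
The set $Z=\bigcup\{S_t\mid t\in\cP,\ h(t)=0\}$ has box dimension zero.
\end{corollary}

\begin{proof}
Fix $k$. As $t$ varies, there are at most $2^{d^k}$ possibilities for the set of admissible words of length $k$. So $Z$ is covered by at most $2^{d^k}e^{jk\eta_k}$ intervals $I_w$ with $|w|=jk$. Letting $j\to\infty$ bounds the upper box dimension by $\eta_k/\log\lambda$, and $k$ is arbitrary.
\end{proof}

\section{The boundary is flat almost everywhere}\label{sect:flat}

The first lemma extends the monotonicity argument of \cite[section 4]{GH}.

\begin{lemma}\label{lem:lip}
$\cB$ is the graph of a Lipschitz function over an open subset of $e^\perp$.
\end{lemma}

\begin{proof}
Write $t\ll t'$ if $e_i(t'_i-t_i)>0$ for all $i$. This is an open condition, and it implies $h(t)\le h(t')$. So for $t\in\cB$ the entropy is positive on $\{t'\gg t\}$ and zero on $\{t'\ll t\}$. If $t'\in\cB$ and $t'-t=y+re$ with $y\perp e$, it follows that $|r|\le\|y\|_\infty$. It also follows that every line parallel to $e$ which passes close to $t$ meets $\cB$.
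\end{proof}

\begin{definition}
The endpoint $t_i$ is \emph{active} if $t_i\in S_t$. Let $E$ be the set of $t\in\cB$ with at least two active endpoints. The \emph{faces} are the connected components of $\cB\setminus E$.
\end{definition}

\begin{proposition}\label{prop:flat}
The set $E$ is closed in $\cP$ and has upper box dimension at most $N-2$. Each $t\in\cB\setminus E$ has exactly one active endpoint $t_i$. For $t'$ near $t$, the subshift $X_{t'}$ depends only on $t'_i$, and $h(t')>0$ if and only if $e_i(t'_i-t_i)>0$.
\end{proposition}

\begin{proof}
The set $\{(t,s)\mid s\in X_t\}$ is closed and $\Sigma$ is compact, so $\{(t,x)\mid x\in S_t\}$ is closed. Hence $E$ is closed. By Corollary~\ref{cor:open}, two coordinates of any point of $E$ lie in $Z$, and Corollary~\ref{cor:Z} gives the bound on the dimension.

Closedness also shows that each inactive endpoint of $t$ has a neighbourhood which misses $S_{t'}$ for all $t'$ near $t$. Suppose that $t'$ and $t''$ are near $t$ and agree in the coordinates which are active at $t$. Their holes differ only inside these neighbourhoods, so each of the two survivor sets avoids the holes of the other, and $X_{t'}=X_{t''}$. If no endpoint were active then $h$ would be constant near $t$, and $t\notin\cB$. If just $t_i$ is active then $h$ is locally a non-decreasing function of $e_it'_i$. It vanishes at $t$ and is positive arbitrarily close to $t$, which gives the last claim.
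\end{proof}

Thus each face is an open subset of a hyperplane $t_i=\text{constant}$, and $X_t$ is constant on it.

\section{The dynamics on the boundary}\label{sect:dyn}

This section applies to all of $\cB$, including $E$. The first step is an analogue of a theorem of Sharkovsky on $\omega$-limit sets of continuous maps with zero entropy (see \cite{BC}).

\begin{lemma}\label{lem:omega}
If $h(t)=0$ and the orbit of $x\in X_t$ accumulates on a periodic sequence, then $x$ is eventually periodic.
\end{lemma}

\begin{proof}
Suppose not. By symmetry, assume that the orbit accumulates on $r^\infty$ from above, where $r$ is a positive word. The interval $V=\{s\in[r^n]\mid s\succ r^\infty\}$ is an open set, and $rV\subseteq V$. Take $n$ so large that the intervals $\sigma^jV$, $0\le j<|r|$, contain no $\kappa_i$. They meet $X_t$, so by (\ref{eq:cut}) they miss $O_t$.

Consider consecutive visits $ys$ and $s$ of the orbit to $V$ such that $s$ is below all earlier visits. There are infinitely many such pairs, and $s\to r^\infty$ along them. For each pair $[yr^n]\subseteq V$. Indeed, otherwise this cylinder would contain $r^\infty$, so that $yr^\infty=r^\infty$. Then $ys$ would share a longer prefix with $r^\infty$ than $s$ does, giving $ys\prec s$. In particular $yr\ne ry$.

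We claim that for some pair no $\kappa_i$ has the form $y's'$, with $y'$ a non-empty suffix of $y$ and $r^\infty\prec s'\preceq s$. Otherwise one $\kappa_i$ has this form for infinitely many pairs. Any one of them shows that $\sigma^T\kappa_i\in V$ for some $T\ge1$. Since $s'\to r^\infty$ and $s'\ne r^\infty$, we have $|y'|\to\infty$, and so $y's\to\kappa_i$. Eventually $\sigma^T(y's)\in V$ with $T<|y'|$, although the two visits were consecutive. This proves the claim.

For this pair, (\ref{eq:cut}) shows that none of the sequences $y's'$ is in $O_t$. Choose $k\ge n$ so that $r^kV$ is below $s$. Every element of $\cat{yr^k,yr^{k+1}}$ lies in $V$, and each of its tails either has the form $y's'$ or lies in some $\sigma^jV$ with $j<|r|$. So $X_t$ contains a horseshoe, a contradiction.
\end{proof}

\begin{theorem}\label{thm:dyn}
Suppose that $h(t)=0$. Then $t\in\cB$ if and only if $X_t$ contains an infinite minimal set or a heteroclinic cycle. There are at most $N$ infinite minimal sets. If there are none, then $X_t$ has finitely many periodic orbits and all its sequences are eventually periodic.
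\end{theorem}

\begin{proof}
Let $K$ be an infinite minimal set, or the subshift formed by a heteroclinic cycle and its periodic orbits. The graph whose vertices and edges are the factors of $K$ of lengths $n$ and $n+1$ is strongly connected and is not a single cycle. By (F1) its paths form a subshift $K_n$ of positive entropy. If $K\subseteq X_t$ and $\lambda^{-n}<\eta$ then $K_n\subseteq X_{t+\eta e}$, so $t\in\cB$. If $K$ contained no $\kappa_i$, then (\ref{eq:cut}) would give $K_n\subseteq X_t$ for large $n$, which is impossible. Distinct minimal sets are disjoint, so at most $N$ are infinite.

Now suppose that there is no infinite minimal set. Every $\omega$-limit set contains a periodic orbit, so every sequence of $X_t$ is eventually periodic by Lemma~\ref{lem:omega}. For each $\kappa_i\notin X_t$, add to $O_t$ a cylinder about $\kappa_i$ which misses $X_t$. This does not change $X_t$, and the enlarged hole is a finite union of intervals with eventually periodic ends. The tails of these ends divide $\Sigma$ into finitely many points and intervals, and each follower set $\{s\mid ws\in X_t\}$ is the intersection of $X_t$ with a union of these pieces. So there are finitely many follower sets. They are the vertices of a deterministic labelled graph $\Gamma$ which presents $X_t$ and has the same entropy. By (F1) its cycles are disjoint, and $X_t$ has finitely many periodic orbits.

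It remains to find a heteroclinic cycle when $t\in\cB$. Choose $n_1$ so that the periodic points of $X_t$ have distinct prefixes of length $n_1$. Choose $n$ so that every path of length $n$ in $\Gamma$ spends $n_1$ consecutive steps on one cycle, and $T\ge n$ so that every path of length $T$ spends $n$ consecutive steps on one cycle. For small $\eta$, all factors of $X_{t+\eta e}$ of length $2T$ occur in $X_t$, by compactness. Since $X_{t+\eta e}$ contains a horseshoe, it contains a periodic sequence $x\notin X_t$.

Mark the positions $j$ at which $x_j\dots x_{j+n-1}$ is a factor of a periodic orbit $P(j)$ of $X_t$. Consecutive marks $j<j'$ are at most $T$ apart, so $y=x_j\dots x_{j'+n-1}$ labels a path in $\Gamma$. Take its first and last stretches of $n_1$ steps on a cycle. Continue the first backwards and the last forwards around their cycles for ever. By the choice of $n_1$, the resulting two-sided sequence contains $y$ and runs from $P(j)$ to $P(j')$. It is a connection unless $y$ is a factor of $P(j)$, in which case $P(j')=P(j)$. This cannot happen at every mark, since $x\notin X_t$. Going once around the period of $x$ gives a heteroclinic cycle.
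\end{proof}

\section{Renormalisation on a face}\label{sect:ren}

In this section and the next, $t$ lies on a face. Reflecting the interval if necessary, we assume that its active endpoint $a=t_i$ is the left end of a hole, and write $\kappa=\kappa_i$. Since $a\in\pi\Sigma$ we have $\pi\kappa=a$.

\begin{definition}
The face is \emph{heteroclinic} if $X_t$ has finitely many periodic orbits, all its sequences are eventually periodic, and $\kappa$ is a non-periodic tail of a homoclinic connection in $X_t$. It is a \emph{cascade face} if $\kappa$ is the limit of a cascade $(u_n)$ and the periodic orbits of $X_t$ are those of the $u_n^\infty$ and finitely many others.
\end{definition}

By (\ref{eq:periods}), the defect of a cascade face can be read from the periods of $X_t$.

Let $X(\varepsilon)$ be the subshift obtained by replacing $a$ with $a+\varepsilon$. Its entropy $h_+(\varepsilon)$ is positive for small $\varepsilon>0$. Let $a+\varepsilon_\ell$ be the right end of $I_{\kappa|\ell}$.

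\begin{lemma}\label{lem:kappa}
The sequence $\kappa$ belongs to $X_t$ and is not periodic, and $\varepsilon_\ell>0$ for all $\ell$.
\end{lemma}

\begin{proof}
Since $X(\varepsilon)\ne X_t$, some $s\in X(\varepsilon)$ has $a<\pi s\le a+\varepsilon$. Any accumulation point of these sequences as $\varepsilon\to0$ lies in $X_t$, projects to $a$ and is not below $\kappa$, so it equals $\kappa$. Thus $\kappa\in X_t$ and $\varepsilon_\ell>0$.

Suppose that $\kappa=r^\infty$, with $r$ positive. Take $j$ large, $\varepsilon<\varepsilon_{j|r|}$ and $s$ as above. Then $s\in[r^j]$ and $s\succ\kappa$, so $\sigma^{|r|}s$ is in $[r^{j-1}]$ and above $\kappa$. As it belongs to $X(\varepsilon)$, it too projects into $(a,a+\varepsilon]$. By induction $s=r^\infty$, a contradiction.
\end{proof}

For large $\ell$ let $X^\ell$ be the set of sequences with no tail in $O_t\setminus[\kappa|\ell]$, and let $h_\ell$ be its entropy. These subshifts decrease with $\ell$, and
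\begin{equation}\label{eq:sandwich}
X(\varepsilon)\subseteq X^\ell\ \text{ if }\varepsilon<\varepsilon_\ell,\qquad X^\ell\subseteq X(\varepsilon)\ \text{ if }\varepsilon\ge\varepsilon_\ell .
\end{equation}
In particular $h_\ell>0$. Put $w=\kappa|M$, with $M$ so large that $a$ is the only endpoint in $I_w$. A sequence in $[w]$ is then in $O_t$ exactly when it is above $\kappa$. Call a word of length $M$ \emph{good} if it equals $w$ or its cylinder misses $O_t$.

\begin{lemma}\label{lem:sft}
For large $M$, $X^M$ is the set of sequences whose factors of length $M$ are all good.
\end{lemma}

\begin{proof}
Such sequences clearly lie in $X^M$. Conversely, let $s\in X^M$ and suppose that $y=s|M$ is not good. Then $[y]$ meets $O_t$ while $s\notin O_t$, so $I_y$ contains an endpoint. For large $M$ the set $\pi X^M\subseteq\pi X(\varepsilon_M)$ stays a fixed distance from the inactive endpoints, so the only endpoint in $I_y$ is $a$. Hence $s\preceq\kappa$ and $[y]$ contains a sequence above $\kappa$. This forces $\kappa\in[y]$ and $y=w$, a contradiction.
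\end{proof}

So $X^M$ is the set of paths in the graph $G$ whose vertices are the good words, with edges given by overlaps. Let $G_0$ be $G$ with the vertex $w$ deleted. Its paths lie in $X_t$, so (F1) applies to it.

A \emph{return word} is the label $r$ of a first return loop at $w$. Thus $w$ occurs in $rw$ as a prefix, as a suffix, and nowhere else. The cylinders $[rw]$ are pairwise disjoint. Any infinite concatenation $r_1r_2\dots$ of return words lies in $X^M\cap[r_1w]$ and visits $[w]$ exactly at its block boundaries. Call $r$ \emph{low} if $[rw]$ is strictly below $\kappa$. Two low words would generate a horseshoe in $X_t$, so
\begin{equation}\label{eq:low}
\text{there is at most one low return word.}
\end{equation}

\begin{proposition}\label{prop:het}
If $\kappa$ is not recurrent then the face is heteroclinic.
\end{proposition}

\begin{proof}
Take $M$ so large that $w$ occurs only once in $\kappa$. No cylinder $[rw]$ contains $\kappa$, so a sequence of $X_t$ can return to $[w]$ only by a low word. By (\ref{eq:low}) and (F1), every sequence of $X_t$ ends in one of finitely many periodic orbits. Increase $M$ until $[w]$ contains none of these periodic points. There is then no low word, and every $[rw]$ is above $\kappa$.

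The path of $\kappa$ ends in a cycle $P$ of $G_0$. Since $h_\ell>0$, some sequence of $X^\ell$ visits $[w]$ infinitely often. The cylinders $[rw]$ which it uses meet $[\kappa|\ell]$, and so lie inside it. Taking $\ell$ large shows that there is a path in $G$ from $P$ to $w$. Following $P$ in the past, then this path up to its first arrival at $w$, and then $\kappa$, gives a homoclinic connection in $X_t$.
\end{proof}

The inductive step in the next proof is the substitution $0\mapsto10^j$, $1\mapsto10^k$ of \cite{KS}.

\begin{proposition}\label{prop:cas}
If $\kappa$ is recurrent then the face is a cascade face.
\end{proposition}

\begin{proof}
Call a marked ordered pair $(u,v)$ \emph{induced, of depth $\ell$}, if
\begin{itemize}
\item[(a)] $\kappa\in v\cat{u,v}$ and $\cat{u,v}\subseteq[w]$;
\item[(b)] only block tails of elements of $\cat{u,v}$ can lie in $O_t$;
\item[(c)] every sequence of $X^\ell$ has a tail in $\cat{u,v}$ or in one of finitely many periodic orbits.
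\end{itemize}
The sequence $\kappa$ is a concatenation of return words. Let $v$ be the first. Since $\kappa\in X_t$, each of the others is $v$ or low, and they are not all $v$. So there is exactly one low word $u$. If $\ell\ge|vw|$ then sequences of $X^\ell$ use no other return words. Hence $(u,v)$ is induced.

Now let $(u,v)$ be any induced pair, of depth $\ell$, and put $y_j=vu^j$ and $C_j=y_jv\cat{u,v}$. Block tails beginning with $u$ are below $\kappa$ and so outside $O_t$. Being recurrent and not periodic, $\kappa$ is not eventually periodic. It is therefore a concatenation of words $y_j$ which are not all equal. Let $\kappa\in C_{j_1}$. No block tail of $\kappa$ is above $\kappa$, so some $C_{j_0}$ is below $C_{j_1}$. If two sets $C_j$ and $C_{j'}$ were below $C_{j_1}$, then $\cat{y_j,y_{j'}}\subseteq X_t$ by (b), which is impossible. So $C_{j_0}$ and $C_{j_1}$ are the two lowest of the $C_j$. By (\ref{eq:order}), if $y_j$ is positive then infinitely many of these sets are below $C_j$. Hence $y_{j_0}$ and $y_{j_1}$ are negative, and by (\ref{eq:order}) again $j_0<j_1$ are the first two indices for which $y_j$ is negative.

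The pair $(y_{j_0},y_{j_1})$ is marked and ordered, and satisfies (a) and (b). It satisfies (c) with depth
\begin{equation}\label{eq:depth}
\ell'=\max\{\ell,\ |y_{j_1}|+c(u,v)+1\}.
\end{equation}
Indeed $[\kappa|\ell']\cap\cat{u,v}\subseteq C_{j_1}$, so an element of $X^{\ell'}\cap\cat{u,v}$ has no block tail in any $C_j$ above $C_{j_1}$. It therefore ends with $u^\infty$ or has a tail in $\cat{y_{j_0},y_{j_1}}$.

One step thus produces an induced pair $(u_0,u_1)$ of negative words. From then on $j_0=0$ and $j_1=2$, so the later pairs are the pairs $(u_n,u_{n+1})$ of a cascade, and $\kappa=\theta$ by (a). By (a) and (b), $X_t\cap\cat{u_0,u_1}$ is the set $Y$ of Lemma~\ref{lem:model}. That lemma and (c) give the periodic orbits.
\end{proof}

\section{Growth of the entropy across a face}\label{sect:growth}

Put $\psi(s)=\log|f'_{s_0}(\pi s)|$. The Lyapunov exponent of the active endpoint,
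\[
\chi=\lim_{\ell\to\infty}\frac1\ell\sum_{j<\ell}\psi(\sigma^j\kappa),
\]
exists on a heteroclinic face because $\kappa$ is eventually periodic, and on a cascade face by Lemma~\ref{lem:model}.

\begin{lemma}\label{lem:eps}
$|\log\varepsilon_\ell|\sim\chi\ell$ as $\ell\to\infty$.
\end{lemma}

\begin{proof}
The $j$th image of $I_{\kappa|\ell}$ has length at most $\lambda^{j-\ell}$. By uniform continuity of the derivatives, the branch of $f^\ell$ on $I_{\kappa|\ell}$ therefore expands by $e^{\chi\ell+o(\ell)}$ at every point. It maps $[a,a+\varepsilon_\ell]$ onto a non-degenerate interval joining $\pi\sigma^\ell\kappa$ to $0$ or to $1$. It is enough to bound the lengths of these intervals from below. On a heteroclinic face there are only finitely many of them. On a cascade face the orbit closure of $\kappa$ is an infinite minimal set, so its projection contains neither $0$ nor $1$.
\end{proof}

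\begin{theorem}\label{thm:growth}
On a heteroclinic face there is an integer $k\ge1$ such that
\begin{equation}\label{eq:hetlaw}
h_+(\varepsilon)\sim k\chi\,\frac{\log|\log\varepsilon|}{|\log\varepsilon|}\qquad\text{as }\varepsilon\downarrow0 .
\end{equation}
On a cascade face, whatever its defect,
\begin{equation}\label{eq:caslaw}
\liminf_{\varepsilon\downarrow0}h_+(\varepsilon)|\log\varepsilon|=3\chi\log\gamma,\qquad
\limsup_{\varepsilon\downarrow0}h_+(\varepsilon)|\log\varepsilon|=6\chi\log\rho,
\end{equation}
where $\gamma=(1+\sqrt5)/2$ and $\rho\approx1.5129$ is the largest real root of $\rho^4-\rho^3-\rho^2+\rho-1=0$.
\end{theorem}

\begin{proof}
By (\ref{eq:sandwich}), $h_{\ell+1}\le h_+(\varepsilon)\le h_\ell$ when $\varepsilon_{\ell+1}\le\varepsilon<\varepsilon_\ell$, and $h_+(\varepsilon_\ell/2)\le h_\ell\le h_+(\varepsilon_\ell)$. In view of Lemma~\ref{lem:eps}, it suffices to show that $h_\ell\sim k(\log\ell)/\ell$ in the first case, and that $\ell h_\ell$ has lower limit $3\log\gamma$ and upper limit $6\log\rho$ in the second.

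Take a heteroclinic face, with $M$ and $P$ as in Proposition~\ref{prop:het}. For large $\ell$ the word $\kappa|\ell$ is a path of $\ell-M$ edges from $w$ to a vertex $q$ of $P$. The return loops available in $X^\ell$ are exactly those which begin with this path, and they can be concatenated freely. By (F2) and (F3), $h_\ell$ is the root of
\[
e^{-x(\ell-M)}g_q(x)=1,\qquad g_q(x)=\sum_y e^{-x|y|},
\]
where $y$ runs over the paths from $q$ which end on first reaching $w$. Each of these is obtained in a unique way from a simple path, by adding turns around the cycles of $G_0$ which it meets. So
\[
g_q(x)=\sum_{y\text{ simple}}e^{-x|y|}\prod_{C\text{ met by }y}\bigl(1-e^{-x|C|}\bigr)^{-1}.
\]
Let $k\ge1$ be the largest number of cycles met, which is the same for all $q$ on $P$. Then $g_q(x)$ is finite for $x>0$ and comparable to $x^{-k}$ as $x\downarrow0$. Hence $h_\ell\to0$ and $\ell h_\ell=k\log(1/h_\ell)+O(1)$, which gives $h_\ell\sim k(\log\ell)/\ell$.

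On a cascade face put $c_n=c(u_n,u_{n+1})$ and
\[
A_n=p_{n+1}+p_n+c_n,\qquad B_n=p_{n+2}+c_n .
\]
By (\ref{eq:c}), $c_{n+1}=p_{n+1}+c_n$, and by (\ref{eq:periods}), $p_{n+1}/p_n\to2$. So $c_n\sim2p_n$ and
\[
B_{n-1}\sim3p_n,\qquad A_n\sim5p_n,\qquad B_n\sim6p_n .
\]
Let $n$ be large, $(u,v)=(u_n,u_{n+1})$ and $B_{n-1}<\ell\le B_n$. By (\ref{eq:depth}) this pair has depth $B_{n-1}+1$, so $h_\ell$ is the entropy of the tails of $X^\ell\cap\cat{u,v}$. Block tails beginning with $u$ or $vv$ are below $\kappa$. Those beginning with $vuu$ share at least $B_n$ symbols with $\kappa$, so they lie in $[\kappa|\ell]$. Those beginning with $vuv$ are above $\kappa$ and share exactly $A_n$ symbols with it.

If $\ell\le A_n$ then all of $\cat{u,v}$ lies in $X^\ell$. If $\ell>A_n$ then exactly the string $vuv$ is excluded, and the available loops are $v$ and $vu^j$, $j\ge2$. Writing $\xi=e^{-h_\ell p_n}$ and $\alpha=p_{n+1}/p_n$, (F2) gives
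\[
\xi+\xi^\alpha=1\quad(\ell\le A_n),\qquad \xi^\alpha\Bigl(1+\frac{\xi^2}{1-\xi}\Bigr)=1\quad(\ell>A_n).
\]
As $\alpha\to2$ the roots in $(0,1)$ tend to $1/\gamma$ and $1/\rho$. The limit points of $\ell h_\ell$ therefore fill
\[
[3\log\gamma,\,5\log\gamma]\cup[5\log\rho,\,6\log\rho]=[3\log\gamma,\,6\log\rho].\qedhere
\]
\end{proof}

\section{Transitions in families of plateau maps}\label{sect:plateau}

Take $m=d-1$ and let $\cQ$ be the open set of $t\in\cP$ with $t_{2j-1}\in\operatorname{int}I_{j-1}$ and $t_{2j}\in\operatorname{int}I_j$ for each $j$. There is then one hole between each pair of neighbouring branches. Replacing $f$ on each hole by two constant pieces, which continue the branches on either side, gives a plateau map. An orbit which lands on a plateau joins the orbit of an endpoint, so the entropy of this map is $h(t)$. For $d=2$, $\cQ$ is the interior of the parameter box of \cite{GH}.

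Examples will be built on two neighbouring letters $L$ and $R=L+1$. Since $Z$ has empty interior, any open interval contains points outside it.

\begin{lemma}\label{lem:embed}
Given the endpoints in $I_L\cup I_R$, the others can be chosen outside $Z$ so that $t\in\cQ$ and every $s\in X_t$ with $\pi s\notin\{0,1\}$ has a tail in $\cat{L,R}$.
\end{lemma}

\begin{proof}
Let $J_j=I_j\setminus H_t$. For $j\notin\{0,d-1,L,R\}$, choose $J_j$ so that $f_j$ maps it into the hole between $L$ and $R$. The letter $j$ then never occurs in $X_t$.

Let $D(x)$ be the distance from $x$ to $\{0,1\}$. The ends of $I_L$ and $I_R$, other than $0$ and $1$, lie inside holes. So for some small $\eta>0$,
\[
x\in J_j\ \text{ and }\ D(f_jx)\le\eta\qquad\text{imply}\qquad D(x)\le\lambda^{-1}D(f_jx)
\]
when $j\in\{L,R\}$. For $j\in\{0,d-1\}\setminus\{L,R\}$, take $J_j$ of length less than $\eta/\nu$, so that the same implication holds. Now if $s\in X_t$ and $s_n\notin\{L,R\}$, then $D(\pi\sigma^ns)\le\eta$ and hence $D(\pi s)\le\lambda^{-n}\eta$. This can hold for infinitely many $n$ only if $\pi s\in\{0,1\}$.
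\end{proof}

\begin{theorem}\label{thm:plateau}
Every family $\cQ$ meets a heteroclinic face. The defects of the cascade faces which meet $\cQ$ are as follows.
\begin{itemize}
\item[(i)] If all branches are increasing, there are no cascade faces.
\item[(ii)] If all branches are decreasing, the defects are exactly the odd positive integers.
\item[(iii)] If both orientations occur, every positive integer is a defect. If also $d\ge3$, then so is $0$.
\end{itemize}
\end{theorem}

That $0$ is not a defect when $d=2$ is a result of \cite{GH}.

\begin{proof}
In case (i) there are no negative words. In case (ii) negative words have odd length, so $p_1-2p_0$ is odd. It remains to give examples.

Each example prescribes some of the endpoints in $I_L\cup I_R$ and names a subshift $K\subseteq\cat{L,R}$ with no constant sequence. There are further endpoints in these two branches only if $d\ge3$. In that case $\{L,R\}\ne\{0,d-1\}$, so $\pi K$ contains no end of a branch. We place these endpoints outside $Z$, and so close to the ends of their branches that they remove nothing from $\pi K$. The remaining endpoints come from Lemma~\ref{lem:embed}. By (F3), $h(t)$ is then the entropy of $X_t\cap\cat{L,R}$.

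At most one endpoint will lie in $Z$. By Theorem~\ref{thm:dyn}, $t$ is therefore on a face provided that $h(t)=0$ and $X_t$ contains a homoclinic connection or the limit of a cascade. If $X_t$ also contains the orbits $u_n^\infty$, $n\ge1$, of that cascade, then the face has the same defect. Indeed the large $p_n$ are among the periods of the cascade of the face, and consecutive periods have ratio tending to $2$ in both cascades.

\medskip
\emph{Period-doubling.} Suppose that $d\ge3$ and both orientations occur. After a reflection if necessary, choose $L,R$ of opposite orientations with a further branch to their right. Let $u_0,u_1$ be the first two negative words of the form $RL^j$. They are $R,RL$ or $RL,RLLL$, and in both cases $\delta=0$. Put the right-hand endpoint in $I_R$ at $\pi\theta$, and let $K$ consist of the tails of $\cat{u_1,u_2}$.

A sequence in $[R]$ enters the hole at this endpoint exactly when it is above $\theta$. So $Y\cap K\subseteq X_t$. By (\ref{eq:order}), $[u_0R]$ and $[u_1R]$ are the two lowest cylinders $[RL^jR]$, so every sequence of $X_t\cap\cat{L,R}$ ends with $L^\infty$ or has a tail in $Y$. Thus $h(t)=0$ by Lemma~\ref{lem:model}.

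\medskip
\emph{Anharmonic cascades.} After a reflection if necessary, let $R$ be decreasing, with $L$ increasing in case (iii). Put $z=L$ in case (iii) and $z=LL$ in case (ii), so that $z$ is positive. Within $\cat{L,R}$, the cylinder $[zR]$ is the top part of $[L]$. By (\ref{eq:order}) the lowest cylinders $[RL^jR]$ are $[RR],[RzR],[RzzR],\dots$, in increasing order. For $q\ge1$ let
\[
\beta=Rz^{q-1},\qquad u_0=Rz^q,\qquad u_1=Rz^{q+1}.
\]
The defect is $|\beta|$, which is $q$ in case (iii) and $2q-1$ in case (ii). Let the hole between $L$ and $R$ be $(a,b)$, with $a=\pi(z\theta)$ and $b\in\operatorname{int}I_{\beta\beta R}\setminus Z$, and let $K$ consist of the tails of $\cat{u_0,u_1}$. An element of $\cat{L,R}$ beginning with $L$ is in this hole exactly when it equals $zs$ with $s\succ\theta$. One beginning with $R$ is in the hole if it is below $[\beta\beta R]$, and is outside it if it is above. Since $[u_0]$ is above $[\beta R]$, we have $Y\subseteq X_t$.

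Let $s\in X_t\cap\cat{L,R}$ not be eventually periodic. No tail of $s$ in $[R]$ is below $[\beta R]$. If a tail $\beta s'$ were in $[\beta R]$, then $s'$ could not be above $[\beta R]$, because $\beta$ is negative. So $s'\in[\beta R]$, and by induction $s$ would end with $\beta^\infty$. Hence all tails of $s$ in $[R]$ are above $[\beta R]$, and in particular $RR$ does not occur. As $s$ does not end with $(RL)^\infty$ or $L^\infty$, it contains $zR$. The tail starting at this $R$ is not above $\theta$, so it begins with $u_0R$ or $u_1R$. Both words end with $zR$, so by induction this tail is in $Y$. Thus $h(t)=0$.

\medskip
\emph{Heteroclinic faces.} With $R$ and $z$ as in the last example, put $x=zR^2$ and $y=zR^4$. These form an ordered pair of positive words, so in an element of $\cat{x,y}$ with no block tail above $yx^\infty$, any block $y$ is followed by $x^\infty$. Take $a=\pi(yx^\infty)$ and $b\in\operatorname{int}I_{RRzzRL}\setminus Z$, and let $K$ consist of the tails of $\cat{x,y}$. Among the tails of $\dots xxyxx\dots$, the highest beginning with $L$ is $yx^\infty$, and the lowest beginning with $R$ is $RRx^\infty$, which is above $[RRzz]$. So this connection lies in $X_t$.

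Suppose that $s\in X_t\cap\cat{L,R}$ is not eventually periodic. The two lowest cylinders $[R^jL]$, $j\ge1$, have $j=2,4$. So the choice of $a$ forces a run of $R$'s which follows $z$ to have length $2$ or $4$. The two highest cylinders $[L^jR]$, $j\ge1$, are $[zR]$ and $[zzR]$. So the choice of $b$ forces a run of $L$'s which follows $RR$ to be $z$, or else to be $zz$ followed by $RL$, and the latter has just been excluded. Since $s$ does not end with $(RL)^\infty$, it has a tail in $\cat{x,y}$, and so ends with $x^\infty$. This contradiction shows that $h(t)=0$ and that the face is heteroclinic.

If all branches are increasing, take instead $x=LR$, $y=LRR$, $a=\pi(yx^\infty)$ and $b\in\operatorname{int}I_{RLLRRR}\setminus Z$. Then $LRRR$ cannot occur in $X_t\cap\cat{L,R}$, hence neither can $RLL$, and the argument ends in the same way.
\end{proof}

\section{Boundary of chaos for general covers}\label{sect:main}

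The preceding sections combine to give the following description.

\begin{theorem}\label{thm:main}
Let $f$ be an expanding $d$-cover, $d\ge2$, with branches of any orientations, and let $\cB$ be its boundary of chaos in the space of $m\ge1$ holes.
\begin{itemize}
\item[(i)] $\cB$ is a Lipschitz hypersurface. It consists of the parameters with zero entropy for which $X_t$ contains a heteroclinic cycle or an infinite minimal set.
\item[(ii)] Outside a relatively closed set $E$ of upper box dimension at most $2m-2$, $\cB$ is a countable union of faces. Each face is open in a hyperplane on which one endpoint is fixed, and the survivor set is constant on it. The faces are dense in $\cB$ and have full $(2m-1)$-dimensional measure in it.
\item[(iii)] Every face is heteroclinic, anharmonic or period-doubling. All three types occur for plateau maps with $d\ge3$ and both orientations.
\item[(iv)] The entropy grows according to (\ref{eq:hetlaw}) across a heteroclinic face and according to (\ref{eq:caslaw}) across every other face.
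\end{itemize}
\end{theorem}

\begin{proof}
Part (i) is Lemma~\ref{lem:lip}, Corollary~\ref{cor:open} and Theorem~\ref{thm:dyn}. Part (ii) is Proposition~\ref{prop:flat}, together with the observation that $E$ has zero $(2m-1)$-dimensional measure while, by (i), every non-empty open subset of $\cB$ has positive measure. Part (iii) is Propositions~\ref{prop:het} and~\ref{prop:cas} and Theorem~\ref{thm:plateau}, and part (iv) is Theorem~\ref{thm:growth}.
\end{proof}

The bound $2m-2$ cannot be lowered in general. In the first heteroclinic example of section~\ref{sect:plateau}, increase $b$ to $\pi(RRx^\infty)$. The entropy is still zero and the connection survives, but now $a$ and $b$ are both active. The other $2m-2$ endpoints are inactive, so they can be varied over an open set without changing $X_t$, and all these parameters lie in $E$.

\section{Discussion}\label{sect:disc}

Theorem~\ref{thm:main} gives a precise sense in which the three transitions are the only robust ones. The translations which make a given Lipschitz path of parameters meet $E$ form a set of dimension at most $2m-1$, so almost every translate of the path meets the boundary only on faces. For the two-branch families of \cite{GH}, the heteroclinic and anharmonic segments carry the whole length of the boundary, and what remains has box dimension zero. If all slopes have the same modulus $\lambda$ then $\chi=\log\lambda$, and (\ref{eq:hetlaw}) and (\ref{eq:caslaw}) hold for the Hausdorff dimension of the survivor set with $\chi$ replaced by $1$.

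Glendinning and Hege ask how the anharmonic sequences are related to known ones. By (\ref{eq:pd}) each is the image of the period-doubling sequence under a substitution whose two words differ in length by the defect. This common origin explains why the constants in (\ref{eq:caslaw}) do not depend on $\delta$.

Two questions are not addressed here. For two branches, \cite{GH} also lists the renormalisation sequences at the points of $E$. Theorem~\ref{thm:dyn} covers these points for all $d$ and $m$, but does not list the infinite minimal sets which can appear. Also, the proofs rely on expansion outside the holes. Families with contracting branches can have further transitions, such as the intermittency of \cite{MT}, and it would be interesting to know whether their list also stops growing with the number of branches.

\end{document}
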